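\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\sB}{\mathscr B}
\newcommand{\sM}{\mathscr M}
\newcommand{\sP}{\mathscr P}
\newcommand{\sI}{\mathscr I}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\title[Uniqueness of finite energy weak solutions to QHD]{On the uniqueness of finite energy weak solutions in Quantum Fluid Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

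\begin{document}

\begin{abstract}
We study finite energy weak solutions to the Quantum Hydrodynamics (QHD) system in $\R^3$, with large data and vacuum. In the absence of collisions, we prove that a solution comes from the Schr\"odinger--Poisson equation, and is determined by its initial data, provided it is quantized at almost every time, has Strichartz-type integrability, and has a thin vacuum set. We assume neither continuity of the density nor time regularity of a wave function, and vortices may appear, disappear or reconnect. For a range of pressure laws which includes the physical ones, such a solution exists globally for a dense $G_\delta$ set of $H^1$ data. This gives generic global well-posedness in the energy space. In the presence of collisions, we show that quantized solutions with the same integrability contain no vortices. Hence, for an open dense set of data, the solutions which the fractional step method of Antonelli and Marcati is meant to produce do not exist. Both results follow from a Kelvin theorem valid along almost every path.
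\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Quantum Hydrodynamics (QHD) system in $\R^3$,
\begin{equation}\label{eq:QHD}
\left\{\begin{array}{l}
\pa_t\rho+\diver J=0\\[2pt]
\pa_tJ+\diver\left(\frac{J\otimes J}{\rho}\right)+\nabla P(\rho)+\rho\nabla V+\alpha J
=\frac12\rho\nabla\left(\frac{\Delta\sqrt\rho}{\sqrt\rho}\right)\\[2pt]
-\Delta V=\rho,
\end{array}\right.
\end{equation}
with Cauchy data $(\rho_0,J_0)$. Here $\alpha\geq0$ is the collision frequency, $P(\rho)=\frac{p-1}{p+1}\rho^{(p+1)/2}$ with $1\leq p<5$, and we have set $\hbar=1$. Systems of this kind go back to Madelung \cite{M} and serve as models of superfluids and of semiconductor devices.

For $\alpha=0$, every $H^1$ solution to the Schr\"odinger--Poisson equation
\begin{equation}\label{eq:NLS}
i\pa_t\psi+\tfrac12\Delta\psi=U\psi,\qquad U=|\psi|^{p-1}+V,\qquad-\Delta V=|\psi|^2,
\end{equation}
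gives a finite energy weak solution to \eqref{eq:QHD}, through $\rho=|\psi|^2$ and $J=\im(\bar\psi\nabla\psi)$. This was proved by Antonelli and Marcati \cite{AM}; see also \cite{GM}. They raised two further questions: to find a class in which weak solutions are unique, and to recover \eqref{eq:NLS} from \eqref{eq:QHD} when vacuum is present. The second one is an old problem in the foundations of quantum mechanics, for which we refer to \cite{RP}.

Some restriction on the solutions is unavoidable. Takabayasi \cite{T} and Wallstrom \cite{W1} observed that \eqref{eq:QHD} does not force the circulation to be quantized. A nodal surface which disconnects the fluid destroys uniqueness even among the solutions generated by \eqref{eq:NLS}, see \cite{W2}, \cite{MS}. Rotational weak solutions are nonunique by convex integration \cite{DFM}.

The positive results known to us need either regularity or the absence of vacuum. Weak--strong uniqueness holds with respect to regular solutions with positive density \cite{DFM}, \cite{GLT}. Well-posedness away from vacuum is proved in \cite{We}, \cite{Z}. Khesin and Modin \cite{KM} characterize the equivalence with the Schr\"odinger equation for generic strong solutions. At a fixed time, the reconstruction of a wave function from finite energy data is studied in \cite{AMZ1}, \cite{AMZ2}, and by Bianchini \cite{B}, who relates it to the Bohr--Sommerfeld rule on almost every closed curve. Our aim is to treat the evolution problem in the energy space.

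\begin{defn}
A \emph{finite energy weak solution} in $[0,T)\times\R^3$ is given by $\sqrt\rho\in L^\infty(0,T;H^1)$ and $\Lambda\in L^\infty(0,T;L^2)$ such that $\rho$, $J=\sqrt\rho\Lambda$ and $V=(4\pi|x|)^{-1}*\rho$ satisfy
\begin{gather*}
\pa_t\rho+\diver J=0,\\
\pa_tJ+\diver(\Lambda\otimes\Lambda+\nabla\sqrt\rho\otimes\nabla\sqrt\rho)+\nabla P(\rho)+\rho\nabla V+\alpha J=\tfrac14\nabla\Delta\rho,
\end{gather*}
together with the initial conditions, in the sense of distributions.
\end{defn}

For $\psi\in H^1(\R^3)$ let $n=\psi/|\psi|$, with $n=0$ where $\psi=0$. The \emph{Madelung transform} of $\psi$ is $(\sqrt\rho,\Lambda)=(|\psi|,\im(\bar n\nabla\psi))$. We measure the area of a set $E\subset\R^3$ by the capacity
\[
\capa(E)=\inf\{\|\varphi\|_{W^{1,1}(\R^3)}:\ \varphi\geq1\text{ a.e. in }E\}.
\]

\begin{defn}\label{def:adm}
A finite energy weak solution is \emph{quantized} if there exists $\psi\in L^\infty(0,T;H^1)$ whose Madelung transform is $(\sqrt\rho,\Lambda)$ for a.e. $t$. It is \emph{admissible} if, in addition,
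\begin{equation}\tag{S}\label{S}
\nabla\sqrt\rho,\ \Lambda\in L^q_{loc}((0,T)\times\R^3)\quad\text{for some }q>3,
\end{equation}
and its vacuum is \emph{thin}, namely for every $R>0$
\begin{gather}
\lim_{\delta\to0}\ \esssup_{0<t<T}\ \capa\big(\{\sqrt{\rho(t)}<\delta\}\cap B_R\big)=0,\tag{V1}\label{V1}\\
\liminf_{\delta\to0}\ \frac1\delta\int_0^T\!\!\int_{\{\sqrt{\rho}<\delta\}\cap B_R}|\nabla\sqrt\rho|^2+|\Lambda|^2\,dx\,dt=0.\tag{V2}\label{V2}
\end{gather}
A global solution is admissible if it is so for every finite $T$.
\end{defn}

\begin{oss}
Quantization is a condition on each time slice separately: $\psi$ is not asked to solve any equation, or to have any regularity in time. Condition \eqref{S} holds with $q=10/3$ for the solutions generated by \eqref{eq:NLS}, by the Strichartz estimates.

The quantities in \eqref{V1} and \eqref{V2} are of order $\delta$ for a vortex line, and of order one for a nodal plane. If $\rho$ is continuous in $[0,T]\times\R^3$, then \eqref{V1} holds as soon as $\{\rho(t)=0\}$ has zero two-dimensional Hausdorff measure for each $t$. Condition \eqref{V2} holds if $\rho^{-1/4}(|\nabla\sqrt\rho|+|\Lambda|)\in L^2((0,T)\times B_R)$. No structure or nondegeneracy of the vortices is required.
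\end{oss}

\begin{thm}[Main Theorem]\label{thm:main}
Let $\alpha=0$ and $1\leq p<5$. Every admissible solution to \eqref{eq:QHD} coincides, for a.e. $t$, with the Madelung transform of a solution $\psi\in C(\R;H^1(\R^3))$ to \eqref{eq:NLS}. This solution is determined by $(\rho_0,J_0)$ up to a constant phase.

In particular, admissible solutions are unique and conserve the energy. Within this class, the map $(\sqrt{\rho_0},\Lambda_0)\mapsto(\sqrt\rho,\Lambda)$ is continuous from $H^1\times L^2$ to $C([0,T];H^1\times L^2)$.
\end{thm}

The class is large enough to contain a solution for generic data.

\begin{thm}\label{thm:gen}
Let $\alpha=0$, and let $p=1$ or $2\leq p<5$. There is a dense $G_\delta$ set $\mathcal G\subset H^1(\R^3)$ such that, for each $\psi_0\in\mathcal G$, system \eqref{eq:QHD} has exactly one global admissible solution with data $\rho_0=|\psi_0|^2$, $J_0=\im(\bar\psi_0\nabla\psi_0)$.
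\end{thm}

Thus all the solutions generated by \eqref{eq:NLS} can be described in hydrodynamic terms.

\begin{cor}\label{cor:closure}
For $\alpha$ and $p$ as in Theorem \ref{thm:gen}, a pair $(\rho,J)$ in $[0,T)\times\R^3$ is generated by an $H^1$ solution to \eqref{eq:NLS} if and only if it is a limit in distributions of admissible solutions with bounded mass and energy.
\end{cor}

With collisions the picture changes completely. Let us say that $\psi_0\in H^1$ \emph{carries a vortex} if there is a closed polygon $\sigma$ such that, for $y$ in a set of positive measure, $\psi_0$ has no zeros on $y+\sigma$ and has nonzero winding number along it.

\begin{thm}\label{thm:coll}
Let $\alpha>0$ and $1\leq p<5$, and consider a quantized solution satisfying \eqref{S}. For every closed polygon $\sigma$, and for a.e. $(t,y)$ such that $\rho(t)$ has no zeros on $y+\sigma$, one has
\[
\oint_{y+\sigma}\frac{J(t)}{\rho(t)}\cdot dx=0 .
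\]
If $\psi_0$ carries a vortex, there is no such solution with data $(|\psi_0|^2,\im(\bar\psi_0\nabla\psi_0))$, on any time interval. The functions which carry a vortex form an open dense subset of $H^1(\R^3)$.
\end{thm}

\begin{oss}
Theorem \ref{thm:coll} makes no assumption on the vacuum. It shows that the construction in \cite{AM} for $\alpha>0$ cannot work for general $\psi_0\in H^1$, because the limit obtained there would be quantized and would satisfy \eqref{S}.

The step which fails is the updating lemma in \cite[Section 3]{AM}. It replaces $\sqrt\rho\,e^{i\theta}$ by $\sqrt\rho\,e^{i(1-\tau)\theta}$, and this function jumps across the branch cut of $\theta$. For instance, let $\psi=(x_1+ix_2)e^{-|x|^2}$ and $0<\tau<1$. No $H^1$ function with the same density has $\Lambda$ arbitrarily close in $L^2$ to $(1-\tau)$ times that of $\psi$, since its circulation around the axis would be close to $2\pi(1-\tau)$.

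The collisionless results of \cite{AM} are not affected. Nor does Theorem \ref{thm:coll} exclude weak solutions which are not quantized or which violate \eqref{S}; we do not construct those here.
\end{oss}

Let us also point out the limits of the positive results. Quantization at positive times is assumed, not derived. Existence in the admissible class is proved for generic data only, and it fails for some data, such as odd functions of $x_1$. For $1<p<2$ we prove uniqueness but not generic existence.

The idea of the proof is to follow the phase difference between two points by integrating the velocity along a path which joins them. The density may vanish on a dense set, so no fixed family of paths avoids the vacuum. We therefore build a weight which selects the vacuum-free paths and whose time derivative is controlled by the continuity equation. This is where $q>3$ is needed: the sheet swept by a path in space-time has parabolic dimension $3$.

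Section \ref{sect:vel} derives a renormalized equation for the velocity, in the spirit of \cite{DL} and of the truncations in \cite{LV}. Section \ref{sect:path} contains the weights and the Kelvin theorem. Theorem \ref{thm:coll} is proved in Section \ref{sect:coll}. In Section \ref{sect:free} we use quantization to average over the paths, and obtain Theorem \ref{thm:main}. Section \ref{sect:gen} deals with generic data.

\section{Preliminaries and Notations}

\subsection{Notations}
In Sections 2--\ref{sect:free} we fix a quantized solution satisfying \eqref{S}, and a function $\psi$ as in Definition \ref{def:adm}. We write
\[
D=(0,T)\times\R^3,\qquad r=\sqrt\rho,\qquad K=1+|\nabla\psi|\in L^q_{loc}(D),\qquad U=\rho^{\frac{p-1}2}+V.
\]
The potential $V$ is bounded, since $\rho\in L^\infty_t(L^1\cap L^3)$. Since $r\in L^\infty_tL^6_x$, we have $\nabla\rho,J\in L^2_{loc}(D)$. The operators $\nabla$ and $\diver$ act on the space variable.

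Unless stated otherwise, space-time norms are taken on compact subsets of $D$. The constants in $\lesssim$ may depend on these sets, on the solution and on the cutoff functions. A subscript $\eps$ denotes convolution with $\eps^{-5}\omega(t/\eps^2,x/\eps)$, where $\omega\geq0$ is smooth, has integral one and is supported in $Q_1$. Here $Q_\eps=(-\eps^2,\eps^2)\times B_\eps$.

\subsection{Schr\"odinger equations and Madelung transform}
We use the following facts from \cite[Chapters 4--6]{C}. For $\psi_0\in H^1$, equation \eqref{eq:NLS} has a global solution in $C(\R;H^1)$, which conserves mass and energy. It is unique in $L^\infty(I;H^1)\cap W^{1,\infty}(I;H^{-1})$ on any interval $I$, and it depends continuously on $\psi_0$ in $C([0,T];H^1)$. Moreover $\nabla\psi\in L^{10/3}((0,T)\times\R^3)$. If $\psi_0\in H^2$, then $\psi\in C(\R;H^2)\cap C^1(\R;L^2)$.

From \cite[Sections 3 and 4]{AM} we recall that the Madelung transform is continuous from $H^1$ to $H^1\times L^2$, and that it maps solutions to \eqref{eq:NLS} to finite energy weak solutions with $\alpha=0$. Furthermore
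\begin{equation}\label{eq:polar}
\nabla\psi=n(\nabla r+i\Lambda),\qquad \pa_iJ_j-\pa_jJ_i=2(\pa_ir\,\Lambda_j-\pa_jr\,\Lambda_i),
\end{equation}
and $\nabla\psi=0$ a.e. in $\{\psi=0\}$.

By the equations, $(\rho,J)$ is continuous in time with values in distributions. Hence Rellich's theorem gives the following.

\begin{lemma}\label{lem:slice}
Let $t_0\in[0,T)$, and let $t_j\to t_0$ outside a suitable null set. Then a subsequence of $\psi(t_j)$ converges weakly in $H^1$ to some $\psi_*$, with $|\psi_*|^2=\rho(t_0)$ and $\im(\bar\psi_*\nabla\psi_*)=J(t_0)$.
\end{lemma}

\subsection{Calculus tools}
The following spaces are customary in the theory of parabolic capacity, see \cite{P}. Let
\begin{gather*}
\sB=\{g\in L^\infty(D):\nabla g\in L^2_{loc}\},\qquad
\sM=\{\diver F+S:\ F\in L^2_{loc},\ S\in L^1_{loc}\},\\
\sP=\{g\in\sB:\pa_tg\in\sM\}.
\end{gather*}
For $g\in\sB$ and $m=\diver F+S\in\sM$ we define
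\[
gm=\diver(gF)-F\cdot\nabla g+gS\in\sM .
\]

\begin{lemma}\label{lem:calc}
(i) Let $g_j\to g$ boundedly and a.e., with $\nabla g_j$ bounded in $L^2_{loc}$. Let $F_j\to F$ in $L^2_{loc}$ and $S_j\to S$ in $L^1_{loc}$. Then $g_j(\diver F_j+S_j)\to gm$ in distributions.

(ii) The product $gm$ does not depend on the representation of $m$, and $g_1(g_2m)=(g_1g_2)m$.

(iii) If $g=(g_1,\dots,g_N)\in\sP^N$ is real and $\Theta\in C^2(\R^N)$, then $\Theta(g)\in\sP$ and $\pa_t\Theta(g)=\sum_j\pa_j\Theta(g)\,\pa_tg_j$. In particular, the Leibniz rule holds in $\sP$.

(iv) If $\beta\in C_c^\infty(0,\infty)$ and $b=\beta(\rho)$, then $\pa_tb=-\beta'(\rho)\diver J$. Moreover
\begin{equation}\label{eq:b}
\pa_tb=\diver F+S,\qquad|\nabla b|+|F|\lesssim K,\qquad|S|\lesssim K^2,
\end{equation}
and
\begin{equation}\label{eq:mod}
\|b(\cdot+\xi)-b\|_{L^q}\lesssim\eps\qquad\text{for }\xi\in Q_{2\eps}.
\end{equation}
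\end{lemma}

\begin{proof}
Part (i) follows from the definition. It implies $gm=\lim gm_\eps$, which gives (ii). The chain rules in (iii) and (iv) follow by applying (i) to the classical ones for $g_\eps$ and $\rho_\eps$, and \eqref{eq:b} is then immediate.

For \eqref{eq:mod}, let $b^{(\eps)}$ be the mollification of $b$ in space only, so that $\|b-b^{(\eps)}\|_{L^q}\lesssim\eps$. Space translations are controlled by $\nabla b$. Since $b$ is bounded,
\[
|b^{(\eps)}(t+\tau)-b^{(\eps)}(t)|\lesssim\int_t^{t+\tau}|\diver F^{(\eps)}|\,dt'+\Big(\int_t^{t+\tau}|S^{(\eps)}|\,dt'\Big)^{1/2}.
\]
The $L^q$ norm of the right-hand side is $\lesssim\tau\eps^{-1}+\tau^{1/2}$, which is $\lesssim\eps$ for $0<\tau\leq4\eps^2$.
\end{proof}

\section{The velocity equation}\label{sect:vel}

In this section we divide the momentum equation by $\rho$. The price of truncating the velocity is a set of error terms, all supported where the truncation is not constant.

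\begin{prop}\label{prop:vel}
Let $\chi\in C_c^\infty(0,\infty)$, $f(\rho)=\chi(\rho)/\rho$ and $v=f(\rho)J$. Then
\begin{gather}
\pa_tv+\alpha v+\nabla\mu=\diver\mathcal A+\mathcal R,\label{eq:vel}\\
\pa_iv_j-\pa_jv_i=\frac{\chi'(\rho)}\rho(\pa_i\rho\,J_j-\pa_j\rho\,J_i),\label{eq:curl}
\end{gather}
where
\begin{align*}
\mu&=-\tfrac14\diver(f(\rho)\nabla\rho)+f'(\rho)\big(\tfrac18|\nabla\rho|^2-\tfrac12|J|^2\big)+\chi(\rho)U\ \in\sM,\\
\mathcal A&=-\chi'(\rho)(\Lambda\otimes\Lambda+\nabla r\otimes\nabla r),\\
\mathcal R&=\frac{\chi''(\rho)}\rho\Big((J\cdot\nabla\rho)J+\big(\tfrac18|\nabla\rho|^2-\tfrac12|J|^2\big)\nabla\rho\Big)+\chi'(\rho)U\nabla\rho .
\end{align*}
\end{prop}

\begin{proof}
Identity \eqref{eq:curl} follows from \eqref{eq:polar} and from $f/\rho+f'=\chi'/\rho$.

Set $\Sigma=\Lambda\otimes\Lambda+\nabla r\otimes\nabla r$. Evaluating $f$ and its derivatives at $\rho_\eps$, we have
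\[
\pa_t(fJ_\eps)=f\big(\tfrac14\nabla\Delta\rho_\eps-\diver\Sigma_\eps-(\nabla P+\rho\nabla V+\alpha J)_\eps\big)-f'J_\eps\diver J_\eps .
\]
We rewrite the right-hand side by means of
\begin{align*}
f\diver\Sigma_\eps&=\diver(f\Sigma_\eps)-f'\Sigma_\eps\nabla\rho_\eps,\\
f\nabla\Delta\rho_\eps&=\nabla\big(\diver(f\nabla\rho_\eps)-f'|\nabla\rho_\eps|^2\big)-f'\nabla\rho_\eps\Delta\rho_\eps,
\end{align*}
and, for $X=J_\eps$ and $X=\nabla\rho_\eps$, of
\begin{multline*}
f'X\diver X=\diver(f'X\otimes X)-\tfrac12\nabla(f'|X|^2)\\
-f''\big((X\cdot\nabla\rho_\eps)X-\tfrac12|X|^2\nabla\rho_\eps\big)+f'\Omega[X]X,
\end{multline*}
where $\Omega[X]_{ij}=\pa_iX_j-\pa_jX_i$.

By the Cauchy--Schwarz inequality, $|J_\eps|^2+|\nabla\rho_\eps|^2\lesssim\rho_\eps(K^2)_\eps$. By \eqref{eq:polar}, $|\Sigma_\eps|+|\Omega[J_\eps]|\lesssim(K^2)_\eps$. Hence, on the support of $f(\rho_\eps)$, all the quadratic and cubic expressions above are dominated by $((K^2)_\eps)^{3/2}$. This function converges in $L^1_{loc}$, so these expressions converge in $L^1_{loc}$ as well.

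Next, $|\nabla P|\lesssim(1+r)(1+r^4)|\nabla r|\in L^1_{loc}$. Indeed, locally $r\in L^3_tL^\infty_x$ by Morrey's inequality, $r^4\in L^\infty_tL^{3/2}_x$ and $\nabla r\in L^3_{t,x}$. Therefore the force term converges to
\[
-\chi\nabla U-\alpha v=-\nabla(\chi U)+\chi'U\nabla\rho-\alpha v .
\]
In the limit we use
\[
\rho\Sigma=J\otimes J+\tfrac14\nabla\rho\otimes\nabla\rho,\qquad\rho\,\Omega[J]J=|J|^2\nabla\rho-(J\cdot\nabla\rho)J .
\]
The divergence terms then carry the factor $f/\rho+f'=\chi'/\rho$, and the cubic terms carry the factor $f''+2f'/\rho=\chi''/\rho$. Collecting them we obtain \eqref{eq:vel}.
\end{proof}

\section{Circulation along paths}\label{sect:path}

A \emph{path} is a polygonal map $\sigma:[0,1]\to\R^3$ with Lipschitz constant $L$. For a function or a distribution $g$ in $D$ we write
\[
g^s(t,y)=g(t,y+\sigma(s)).
\]
By Fubini's theorem, for a.e. $(t,y)$ the function $s\mapsto\psi^s(t,y)$ has an absolutely continuous representative, which takes the values $\psi^0,\psi^1$ at the endpoints and has derivative $(\nabla\psi)^s\cdot\sigma'(s)$. We always use this representative. If it has no zeros, then \eqref{eq:polar} gives
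\begin{equation}\label{eq:hol}
n^1=n^0\exp\Big(i\int_0^1(J/\rho)^s\cdot\sigma'(s)\,ds\Big).
\end{equation}

We now construct the weights. Let $\beta\in C_c^\infty(0,\infty)$ with $0\leq\beta\leq1$, let $b=\beta(\rho)$ and $a=(q-3)/2>0$, and define
\begin{align*}
G[b,\sigma]&=\int_0^1\!\!\int_0^1\frac{|b^s-b^{s'}|^q}{|s-s'|^{2+a}}\,ds\,ds',\\
H[b,\sigma]&=\int_0^1\!\!\int_0^1\frac{|b^s-b^{s'}|^{q-2}(K^s+K^{s'})^2}{|s-s'|^{2+a}}\,ds\,ds'.
\end{align*}
The embedding $W^{(1+a)/q,q}(0,1)\subset C^{a/q}[0,1]$, in the form given in \cite{GRR}, yields
\begin{equation}\label{eq:osc}
|b^s-b^{s'}|\leq C_q\,G^{1/q}\qquad\text{for all }s,s'\in[0,1].
\end{equation}

\begin{lemma}\label{lem:weight}
We have $\|G\|_{L^1}\lesssim L^q$ and $\|H\|_{L^1}\lesssim L^{q-2}$. If $\zeta\in C_c^\infty(\R)$, then $\zeta(G)\in\sP$, and
\[
\pa_t\zeta(G)=\diver F+S,\qquad|\nabla\zeta(G)|^2+|F|^2+|S|\lesssim H .
\]
The constants are uniform for paths lying in a fixed ball. The same holds when $G$ and $H$ are replaced by their averages over a bounded measurable family of paths.
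\end{lemma}

\begin{proof}
Let $d=b^s-b^{s'}$, so that $\|d\|_{L^q}\lesssim L|s-s'|$. The first two bounds follow from H\"older's inequality, since $q-4-a=a-1>-1$.

Apply Lemma \ref{lem:calc}(iii) to $|d|^q$, use \eqref{eq:b} and $|d|\leq1$, and integrate in $s,s'$. This gives $\pa_tG=\diver F_G+S_G$, with $|S_G|\lesssim H$ and
\[
|\nabla G|+|F_G|\lesssim\iint\frac{|d|^{q-1}(K^s+K^{s'})}{|s-s'|^{2+a}}\,ds\,ds'\leq(GH)^{1/2}.
\]
By the Cauchy--Schwarz inequality, these bounds are preserved by averaging over paths and by mollification. Now
\[
\pa_t\zeta(G_\eps)=\diver\big(\zeta'(G_\eps)(F_G)_\eps\big)-\zeta''(G_\eps)\nabla G_\eps\cdot(F_G)_\eps+\zeta'(G_\eps)(S_G)_\eps .
\]
Since $G_\eps$ is bounded on the support of $\zeta(G_\eps)$, the flux and $\nabla\zeta(G_\eps)$ are dominated by $H_\eps^{1/2}$, and the other terms by $H_\eps$. We conclude by letting $\eps\to0$.
\end{proof}

Fix $\kappa>0$ with $C_q\kappa^{1/q}+\kappa\leq\frac12$. Fix $\zeta\in C_c^\infty(-\kappa,\kappa)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $0$. The \emph{weight} of the path is
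\[
w=\zeta(G[b,\sigma])\,\zeta(1-b^0)\in\sP .
\]
By \eqref{eq:osc}, for a.e. $(t,y)$,
\begin{equation}\label{eq:w}
w=1\ \text{ if }b^s=1\text{ for all }s,\qquad w=0\ \text{ unless }b^s\geq\tfrac12\text{ for all }s.
\end{equation}
Fix also a smooth function $\Phi\geq0$, with $\Phi=0$ on $(-\infty,\frac12]$ and $\Phi(1)=1$.

The next statement is the Kelvin theorem. It says that, on the paths selected by the weight, the error terms of Proposition \ref{prop:vel} can be dropped.

\begin{prop}\label{prop:kelvin}
Let $\chi=1$ in a neighbourhood of $\supp\beta$, let $v,\mu$ be as in Proposition \ref{prop:vel}, and set $\Gamma=\int_0^1v^s\cdot\sigma'(s)\,ds$. Then $\Phi(w)e^{i\Gamma}\in\sP$, $\Phi'(w)e^{i\Gamma}\in\sB$, and
\begin{equation}\label{eq:kelvin}
\pa_t\big(\Phi(w)e^{i\Gamma}\big)=\Phi'(w)e^{i\Gamma}\,\pa_tw+i\Phi(w)e^{i\Gamma}\,(\mu^0-\mu^1-\alpha\Gamma).
\end{equation}
\end{prop}

\begin{proof}
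Let $m=\mu^0-\mu^1-\alpha\Gamma\in\sM$. The derivatives of $\chi$ vanish on $\supp\beta$. Hence, integrating \eqref{eq:curl} and \eqref{eq:vel} along the path, we get
\[
\nabla\Gamma=v^1-v^0+g,\qquad\pa_t\Gamma=m+\diver A+e,
\]
where
\[
|g|+|A|\lesssim Y:=\int_0^1(K^2\mathbf 1_{\{b=0\}})^s\,ds,\qquad|e|\lesssim\int_0^1(K^3\mathbf 1_{\{b=0\}})^s\,ds .
\]
By \eqref{eq:w}, $e=0$ where $w\neq0$. The fields $g$ and $A$ vanish there too, but they need not be in $L^2_{loc}$, so Lemma \ref{lem:calc} does not apply directly. Set
\[
E_\eps=\{w_\eps>\tfrac12\},\qquad Z_\eps=\eps Y_\eps,\qquad\tilde Z_\eps=\eps\avg_{\xi\in Q_\eps}Y(\cdot+\xi).
\]
We claim that
\begin{equation}\label{eq:key}
\int_{E_\eps}\eps^{-2}\tilde Z_\eps\lesssim\eps^{q-3}\to0 .
\end{equation}
Indeed, $w\leq2b^s$ by \eqref{eq:w}, so that $(b^s)_\eps>\frac14$ in $E_\eps$ for every $s$. Thus, in $E_\eps$,
\[
\mathbf 1_{\{b^s(\cdot+\xi)=0\}}\leq4^{q-2}\,|(b^s)_\eps-b^s(\cdot+\xi)|^{q-2}.
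\]
By H\"older's inequality and \eqref{eq:mod}, $\int_{E_\eps}Y(\cdot+\xi)\lesssim\|K\|_{L^q}^2\,\eps^{q-2}$ for $\xi\in Q_\eps$. This is \eqref{eq:key}.

The kernel is nonnegative and smooth, hence $|\nabla\omega|^2\lesssim\omega$. It follows that
\begin{gather}
|g_\eps|\lesssim\eps^{-1}Z_\eps,\qquad Z_\eps\lesssim\tilde Z_\eps,\qquad|\nabla Z_\eps|^2\lesssim\eps^{-2}Z_\eps\tilde Z_\eps,\label{eq:k1}\\
|\pa_tZ_\eps|+|\diver A_\eps|\lesssim\eps^{-2}\tilde Z_\eps .\label{eq:k2}
\end{gather}
Consider the smooth functions
\[
N_\eps=\zeta(Z_\eps)\Phi(w_\eps)e^{i\Gamma_\eps},\qquad N'_\eps=\zeta(Z_\eps)\Phi'(w_\eps)e^{i\Gamma_\eps},
\]
which vanish outside $E_\eps\cap\{Z_\eps\leq\kappa\}$. Along a sequence, they converge boundedly and a.e. to $\Phi(w)e^{i\Gamma}$ and $\Phi'(w)e^{i\Gamma}$. By \eqref{eq:k1},
\[
|\nabla N_\eps|^2+|\nabla N'_\eps|^2\lesssim|\nabla w_\eps|^2+|(v^1-v^0)_\eps|^2+\mathbf 1_{E_\eps}\eps^{-2}\tilde Z_\eps ,
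\]
which is bounded in $L^1_{loc}$. So both limits belong to $\sB$. Finally,
\begin{multline*}
\pa_tN_\eps=N'_\eps(\pa_tw)_\eps+iN_\eps m_\eps+iN_\eps e_\eps\\
+iN_\eps\diver A_\eps+\zeta'(Z_\eps)\,\pa_tZ_\eps\,\Phi(w_\eps)e^{i\Gamma_\eps}.
\end{multline*}
The second line tends to zero in $L^1_{loc}$ by \eqref{eq:k2} and \eqref{eq:key}. The term $N_\eps e_\eps$ tends in $L^1_{loc}$ to $\Phi(w)e^{i\Gamma}e=0$. The first two terms converge by Lemma \ref{lem:calc}(i), and \eqref{eq:kelvin} follows.
\end{proof}

\section{QHD with collisions}\label{sect:coll}

Kelvin's theorem makes the circulation decay exponentially, while quantization confines it to $2\pi\mathbb Z$. The two are compatible only if it is zero.

\begin{proof}[Proof of Theorem \ref{thm:coll}]
Let $\sigma$ be closed. Then $\mu^0=\mu^1$, and $e^{i\Gamma}=1$ where $w\neq0$, by \eqref{eq:hol} and \eqref{eq:w}. So \eqref{eq:kelvin} reads
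\[
\pa_t\Phi(w)=\Phi'(w)\pa_tw-i\alpha\Phi(w)\Gamma .
\]
By the chain rule, $\Phi(w)\Gamma=0$ a.e. Take a sequence of functions $\beta$ equal to $1$ on $[1/j,j]$. If $\rho(t)$ has no zeros on $y+\sigma$, then for large $j$ we have $w=1$ at $(t,y)$, and $\Gamma$ is the circulation of $J/\rho$. This proves the first statement.

For $d\in H^1$ we have $\sup_s|d^s|^2\leq\int_0^1(|d^s|^2+2L|d^s||(\nabla d)^s|)\,ds$. Integrating in $y$ and using Rellich's theorem, we see that every weakly convergent sequence in $H^1$ has a subsequence which converges uniformly on $y+\sigma$ for a.e. $y$. On the loops where the limit has no zeros, the winding numbers converge.

Apply this to the sequence of Lemma \ref{lem:slice} with $t_0=0$, choosing times $t_j$ at which the first statement holds for a.e. $y$. Then $\psi_*$ has winding number zero on a.e. translate of $\sigma$ where it has no zeros. The winding number equals $\frac1{2\pi}\oint J_0/\rho_0\cdot dx$, so the same holds for $\psi_0$. Since $\sigma$ is arbitrary, $\psi_0$ carries no vortex.

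The same convergence shows that the set of functions which carry no vortex is closed in $H^1$. Its complement is dense: to any function in $C_c^\infty$ we can add a small, compactly supported multiple of a translate of $x_1+ix_2$, with disjoint support.
\end{proof}

\section{QHD without collisions}\label{sect:free}

Let now $\alpha=0$, and let the solution be admissible. The function $\psi$ can be multiplied by an arbitrary measurable phase $e^{ic(t)}$, so we cannot expect it to solve \eqref{eq:NLS}. We work instead with products $\psi(x)\bar\psi(y)$, and we first truncate them.

Let $k\in C_c^\infty(0,\infty)$ be real, and set
\[
\Psi=k(\rho)n\in\sB,\qquad\dot\Psi=-k'(\rho)n\diver J-i\Psi\mu\in\sM .
\]
Here $\mu$ corresponds to any $\chi$ equal to $1$ near $\supp k$. The choice is irrelevant, since expanding the divergence in $\mu$ gives
\begin{equation}\label{eq:mu}
\Psi\mu=-\frac\Psi{2r}\Delta r+\Psi\Big(\frac{|\Lambda|^2}{2\rho}+U\Big).
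\end{equation}
The dot is only a notation: $\dot\Psi$ is what $\pa_t\Psi$ would be if $\psi$ solved \eqref{eq:NLS}.

\begin{prop}\label{prop:two}
Fix $h\in\R^3$, and let the superscripts $0$ and $1$ denote evaluation at $y$ and at $y+h$. Then $\gamma=\Psi^1\bar\Psi^0$ satisfies
\begin{equation}\label{eq:two}
\pa_t\gamma=\mathcal E:=\bar\Psi^0\,\dot\Psi^1+\Psi^1\,\overline{\dot\Psi^0}.
\end{equation}
\end{prop}

\begin{proof}
Let $\sI$ be the set of all $W\in\sP$ such that
\[
\pa_t(W\gamma)=\gamma\,\pa_tW+W\mathcal E .
\]
By the Leibniz rule, $\sI$ is an ideal of $\sP$.

\emph{Step 1: the weights belong to $\sI$.} Let $\sigma$ go from $0$ to $h$, let $w$ be its weight for some $\beta$, and let $W=\Phi(w)$. Take $\chi=1$ near $\supp\beta\cup\supp k$. Where $w\neq0$ we have $e^{i\Gamma}=n^1\bar n^0$ by \eqref{eq:hol}, so $W\gamma=k(\rho^1)k(\rho^0)\cdot We^{i\Gamma}$. By Proposition \ref{prop:kelvin} and Lemma \ref{lem:calc},
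\begin{multline*}
\pa_t(W\gamma)=\gamma\Phi'(w)\pa_tw+iW\gamma(\mu^0-\mu^1)\\
-W\bar\Psi^0\big(k'(\rho)n\diver J\big)^1-W\Psi^1\big(k'(\rho)\bar n\diver J\big)^0 .
\end{multline*}
The right-hand side is $\gamma\pa_tW+W\mathcal E$. Note that $\gamma$ and $\mathcal E$ do not depend on the path; this is where quantization enters.

We shall average over the broken lines $\sigma_z$ from $0$ to $z$ to $h$. The point $z$ ranges in a unit ball whose centre has norm $|h|+2$. Given $0<\ell<\frac12$, we split $\sigma_z$ into two \emph{short pieces} and two \emph{long pieces},
\[
\{sz\},\quad\{h+s(z-h)\},\qquad\text{with }0\leq s\leq\ell\ \text{ and }\ \ell\leq s\leq1\text{ respectively}.
\]

\emph{Step 2: the short pieces.} Choose $k_1,k_2\in C_c^\infty(0,\infty)$ with values in $[0,1]$, such that $k_1=1$ near $\supp k$ and $k_2=1$ on $\supp k_1$. Parametrize the short pieces linearly on $[0,1]$, call them $\sigma_z^-$ and $\sigma_z^+$, and define
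\[
\Omega_\ell=\zeta\Big(10\avg_z\big(G[k_2(\rho),\sigma_z^-]+G[k_2(\rho),\sigma_z^+]\big)\Big).
\]
These paths have Lipschitz constant $O(\ell)$. By Lemma \ref{lem:weight}, as $\ell\to0$,
\begin{equation}\label{eq:Om}
\Omega_\ell\to1\text{ in }L^1_{loc},\qquad\nabla\Omega_\ell,F_\ell\to0\text{ in }L^2_{loc},\qquad S_\ell\to0\text{ in }L^1_{loc},
\end{equation}
where $\pa_t\Omega_\ell=\diver F_\ell+S_\ell$. Let $\vartheta\in C_c^\infty(B_R)$, and put
\[
W_0=\vartheta(y)\,k_1(\rho^0)\,k_1(\rho^1).
\]
At a.e. point where $W_0\Omega_\ell\neq0$, we have $k_2(\rho^0)=k_2(\rho^1)=1$. By Chebyshev's inequality and \eqref{eq:osc}, for a proportion at least $9/10$ of the points $z$, we then have $k_2(\rho)\geq\frac12$ on both short pieces of $y+\sigma_z$.

\emph{Step 3: the long pieces.} Keep $\ell$ fixed, and let $B_{R'}$ contain all the paths $y+\sigma_z$ with $y\in B_R$. Given $\eps>0$, there is $\delta>0$ with the following property. For a.e. $t$ there is $\varphi\geq0$ such that $\|\varphi\|_{W^{1,1}}\leq\eps$ and
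\[
\varphi\geq1\quad\text{a.e. in }\big(\{r(t)<\delta\}\cup\{r(t)>1/\delta\}\big)\cap B_{R'} .
\]
For the first set this is \eqref{V1}, and for the second one we add $\delta^2r(t)^2$. For a.e. $y$, the change of variables $x=y+sz$ gives
\[
\avg_z\sup_{\ell\leq s\leq1}\varphi(y+sz)\lesssim\avg_z\int_\ell^1(\varphi+|\nabla\varphi|)(y+sz)\,ds\lesssim\ell^{-2}\eps .
\]
The other long piece is treated in the same way. Choose $\eps$ small compared with $\ell^2$. Then, for a.e. $(t,y)\in(0,T)\times B_R$ and for a proportion at least $9/10$ of the points $z$, we have $\delta\leq r\leq1/\delta$ on both long pieces.

\emph{Step 4: conclusion.} Take $\beta=1$ on $[\delta^2,\delta^{-2}]\cup\supp k_2$, let $w_z$ be the weight of $\sigma_z$, and let $\overline W=\avg_z\Phi(w_z)$. The bounds in Lemma \ref{lem:weight} are uniform in $z$, so Step 1 and Fubini's theorem give $\overline W\in\sI$. By Steps 2 and 3 and by \eqref{eq:w},
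\[
\overline W\geq\tfrac45\qquad\text{a.e. in }\{W_0\Omega_\ell\neq0\}.
\]
Let $j$ be a smooth function with $j(s)=1/s$ for $s\geq\frac12$. Then
\[
W_0\Omega_\ell=W_0\Omega_\ell\,j(\overline W)\cdot\overline W\in\sI .
\]
Letting $\ell\to0$, we get $W_0\in\sI$ from \eqref{eq:Om} and Lemma \ref{lem:calc}(i). Since $k_1=1$ near $\supp k$, we have $W_0\gamma=\vartheta\gamma$, $W_0\mathcal E=\vartheta\mathcal E$ and $\gamma\pa_tW_0=0$. Hence $\pa_t(\vartheta\gamma)=\vartheta\mathcal E$, and $\vartheta$ is arbitrary.
\end{proof}

Next we remove the truncation by means of \eqref{V2}. For $\varphi\in H^1$ let
\[
a(\varphi)=\int\psi\varphi\,dx,\qquad\dot a(\varphi)=\big\langle\tfrac i2\Delta\psi-iU\psi,\varphi\big\rangle .
\]
Both are bounded in $t$ by $C\|\varphi\|_{H^1}$, because $p<5$.

\begin{prop}\label{prop:vN}
For all $\varphi_1,\varphi_2\in H^1$, in the sense of distributions on $(0,T)$,
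\begin{equation}\label{eq:vN}
\frac d{dt}\big(a(\varphi_1)\overline{a(\varphi_2)}\big)=\dot a(\varphi_1)\overline{a(\varphi_2)}+a(\varphi_1)\overline{\dot a(\varphi_2)} .
\end{equation}
\end{prop}

\begin{proof}
By density we may take $\varphi_j\in C_c^\infty(B_R)$. Write $\dot\Psi=\diver F+S$, test \eqref{eq:two} with $\varphi_1(y+h)\bar\varphi_2(y)$, and integrate in $h$. With $x=y+h$, the terms containing $\nabla_y(\bar\Psi\bar\varphi_2)$ or $\nabla_x(\Psi\varphi_1)$ integrate to zero. We obtain \eqref{eq:vN} with $a(\varphi)$ and $\dot a(\varphi)$ replaced by
\begin{equation}\label{eq:trunc}
\int\Psi\varphi\,dx\qquad\text{and}\qquad\int(S\varphi-F\cdot\nabla\varphi)\,dx .
\end{equation}

Now choose $k(\rho)=\eta(\rho)\sqrt\rho$, so that $\Psi=\eta(\rho)\psi$. We take $\eta=1$ for $\delta\leq r\leq1/\delta$ and $\eta=0$ unless $\delta/2<r<2/\delta$, with $|\eta|+|\rho\eta'|+|\rho^2\eta''|\leq C$ uniformly in $\delta$. From \eqref{eq:polar} we get
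\[
\eta\Delta\psi=\eta n\Big(\Delta r-\frac{|\Lambda|^2}r+\frac ir\diver J\Big).
\]
Together with \eqref{eq:mu}, this gives
\[
\dot\Psi=\eta\big(\tfrac i2\Delta\psi-iU\psi\big)-\eta'\psi\diver J=\diver\big(\tfrac i2\eta\nabla\psi-\eta'\psi J\big)-i\eta U\psi+S_\delta,
\]
where $S_\delta=J\cdot\nabla(\eta'\psi)-\frac i2\nabla(\eta(\rho))\cdot\nabla\psi$. We have
\[
|S_\delta|\leq C\big(\delta^{-1}\mathbf 1_{\{r<\delta\}}+\delta\big)|\nabla\psi|^2,\qquad|\eta'\psi J|\leq C\,\mathbf 1_{\{\eta'(\rho)\neq0\}}|\nabla\psi| .
\]
By \eqref{V2}, $S_\delta\to0$ in $L^1((0,T)\times B_R)$ along a sequence $\delta\to0$. The other terms converge by dominated convergence, since $\nabla\psi=0$ a.e. in $\{\psi=0\}$. So the first quantity in \eqref{eq:trunc} tends to $a(\varphi)$ boundedly and a.e., and the second one tends to $\dot a(\varphi)$ in $L^1(0,T)$.
\end{proof}

It remains to fix the phase. We shall use the following inequality, valid for $r,r'\in H^1$:
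\begin{multline}\label{eq:cap}
\capa(\{r'<\delta\}\cap B_R)\leq\capa(\{r<2\delta\}\cap B_R)\\
+C\delta^{-2}\|r-r'\|_{L^2(B_{R+1})}\|r-r'\|_{H^1}.
\end{multline}
To prove it, add $\delta^{-2}(r-r')^2$ times a cutoff to a nonnegative test function for $\{r<2\delta\}\cap B_R$. By \eqref{eq:cap} and \eqref{V1}, every limit $\psi_*$ in Lemma \ref{lem:slice} satisfies
\begin{equation}\label{eq:static}
\lim_{\delta\to0}\capa(\{|\psi_*|<\delta\}\cap B_R)=0\qquad\text{for all }R .
\end{equation}
In particular, $\psi_*\neq0$ a.e.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:vN}, the form $a(\varphi_1)\overline{a(\varphi_2)}$ agrees for a.e. $t$ with a Lipschitz family $\Pi(t;\varphi_1,\varphi_2)$ of bounded forms on $H^1$. At any $t_0\in[0,T)$, the form $\Pi(t_0)$ is the one associated with the function $\psi_*\neq0$ of Lemma \ref{lem:slice}. Hence there are $\varphi_0$ and a neighbourhood $I$ of $t_0$ in $[0,T)$ where $\Pi(t;\varphi_0,\varphi_0)$ is bounded below by a positive constant.

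On $I$ set $\tilde\psi=\psi\,\overline{a(\varphi_0)}/|a(\varphi_0)|$. Then
\[
\int\tilde\psi\varphi\,dx=\frac{\Pi(t;\varphi,\varphi_0)}{\Pi(t;\varphi_0,\varphi_0)^{1/2}} .
\]
Differentiating by means of \eqref{eq:vN}, we find
\[
\pa_t\tilde\psi=\tfrac i2\Delta\tilde\psi-iU\tilde\psi-ic(t)\tilde\psi,\qquad c=\im\frac{\dot a(\varphi_0)}{a(\varphi_0)}\in L^\infty(I).
\]
Thus $e^{i\int c}\tilde\psi\in L^\infty(I;H^1)\cap W^{1,\infty}(I;H^{-1})$ solves \eqref{eq:NLS}, and its form is $\Pi$ throughout $I$.

Let $\hat\psi$ be the global solution to \eqref{eq:NLS} whose datum is the function $\psi_*$ obtained for $t_0=0$. The set of times at which $\Pi$ is the form of $\hat\psi$ is closed and contains $0$. It is also open, by the local statement just proved and by uniqueness for \eqref{eq:NLS}. Therefore $\psi(t)$ and $\hat\psi(t)$ differ by a constant phase for a.e. $t$, and they have the same Madelung transform.

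Let now $\psi_0'\in H^1$ have the same density and current as $\psi_*$, and fix $h$. The set of $y\in B_R$ such that the segment $[y,y+h]$ meets $\{|\psi_*|<\delta\}$ has measure at most $C\capa(\{|\psi_*|<\delta\}\cap B_{R+|h|})$. By \eqref{eq:static}, a.e. such segment contains no zeros of $\psi_*$. By \eqref{eq:hol}, $\psi'_0/\psi_*$ takes the same value at $y$ and at $y+h$, for a.e. $y$. So $\psi'_0/\psi_*$ is constant, which proves uniqueness.

Finally, suppose that the data of a sequence of admissible solutions converge in $H^1\times L^2$ to the data of an admissible solution. Along a subsequence, the initial wave functions converge weakly in $H^1$ to a function with density $\rho_0$ and current $J_0$, hence to $e^{i\theta}\psi_*$. By \eqref{eq:polar} their norms converge, so the convergence is strong. We conclude by the continuity of the flow of \eqref{eq:NLS} and of the Madelung transform.
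\end{proof}

\section{Generic data and global well-posedness}\label{sect:gen}

In this section $p=1$ or $2\leq p<5$, and $\psi$ denotes the solution to \eqref{eq:NLS} with datum $\psi_0$. We have to show that its vacuum is thin for generic $\psi_0$. The argument is a quantitative version of parametric transversality: a small random perturbation makes it unlikely that $\psi$ is small at several separated points at the same time.

\begin{lemma}\label{lem:prob}
Let $\psi_0^\circ\in H^2$, $T,R>0$ and $0<s\leq1$. There is a finite dimensional real subspace $X\subset H^2$ with the following property. Let $\psi_0-\psi_0^\circ$ be uniformly distributed in a sufficiently small ball of $X$ centred at the origin. Then the solutions are uniformly bounded in $C([0,T];H^2)\cap C^1([0,T];L^2)$, and
\begin{gather}
\mathbb P\big(|\psi(t,x_i)|\leq\delta\text{ for }i=1,\dots,9\big)\leq C\delta^{18},\label{eq:p9}\\
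\mathbb P\big(|\psi(t,x_1)|\leq\delta\big)\leq C\delta^2,\label{eq:p1}
\end{gather}
uniformly for $\delta>0$, $t\in[0,T]$ and $x_i\in\overline{B}_R$ with $|x_i-x_j|\geq s$ for $i\neq j$.
\end{lemma}

\begin{proof}
Let $\mathcal N(\psi)=U\psi$. For our values of $p$, the differential of $z\mapsto|z|^{p-1}z$ is locally Lipschitz. Hardy's inequality gives $\||x|^{-1}*(g_1g_2)\|_{L^\infty}\lesssim\|g_1\|_{L^2}\|g_2\|_{H^1}$. Hence, for $\phi,\phi'$ in a bounded set of $H^2$, the operator $D\mathcal N(\phi)$ is bounded on $L^2$, and
\begin{multline}\label{eq:DN}
\|(D\mathcal N(\phi)-D\mathcal N(\phi'))d\|_{L^2}\\
\lesssim\min\big(\|\phi-\phi'\|_{L^2}\|d\|_{H^2},\ \|\phi-\phi'\|_{H^2}\|d\|_{L^2}\big).
\end{multline}
The difference $d=\psi-\psi'$ of two solutions satisfies
\[
i\pa_td+\tfrac12\Delta d=\mathcal Ld,\qquad\mathcal L=\int_0^1D\mathcal N(\psi'+\theta(\psi-\psi'))\,d\theta .
\]
As long as $\psi,\psi'$ are bounded in $H^2$, the operator $\mathcal L(t)$ is bounded on $L^2$. By \eqref{eq:DN}, it is also Lipschitz in $t$ as an operator from $H^2$ to $L^2$. Such a linear equation is well posed in $H^2$, forward and backward in time. To see this, one differentiates it in time, uses $\|\Delta d\|_{L^2}\lesssim\|\pa_td\|_{L^2}+\|d\|_{L^2}$, and applies Gronwall's lemma. In particular,
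\[
\|d(t)\|_{H^2}\lesssim\|d(0)\|_{H^2}.
\]
By a continuity argument, this holds on $[0,T]$ for all data within a small distance $\eps_0$ of $\psi_0^\circ$ in $H^2$.

Let $\psi^\circ$ be the solution with datum $\psi^\circ_0$. Let $\mathcal S(t)$ be the flow of the linearized equation, in which $\mathcal L=D\mathcal N(\psi^\circ)$. It is an isomorphism of $H^2$. By \eqref{eq:DN}, the remainder $d(t)-\mathcal S(t)d(0)$ has $L^2$ norm $\lesssim\eps_0\|d(0)\|_{H^2}$. The inequality $\|g\|_{L^\infty}\lesssim\|g\|_{L^2}^{1/4}\|g\|_{H^2}^{3/4}$ then yields
\begin{equation}\label{eq:lin}
\|d(t)-\mathcal S(t)d(0)\|_{L^\infty}\lesssim\eps_0^{1/4}\|d(0)\|_{H^2}.
\end{equation}

For each $(t,x_1,\dots,x_9)$ as in the statement, the real linear map
\[
\mathcal T:\lambda\mapsto\big((\mathcal S(t)\lambda)(x_i)\big)_{i=1}^9
\]
sends $H^2$ onto $\mathbb C^9$. It depends continuously on the parameters, which range in a compact set. So there is a finite dimensional $X$, with a Euclidean norm, on which all these maps are onto. Moreover $|\mathcal T\lambda|\geq c|\lambda|$ on the orthogonal complement of $\ker\mathcal T$ in $X$, with $c>0$ uniform.

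Take $\eps_0$ small, depending on $c$ and $X$. By \eqref{eq:lin}, on each $18$-dimensional slice of the ball orthogonal to $\ker\mathcal T$, the event in \eqref{eq:p9} has diameter $\lesssim\delta$. Fubini's theorem gives \eqref{eq:p9}. The same argument with one point gives \eqref{eq:p1}, after enlarging $X$ if necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
For $m\in\mathbb N$, let $\mathcal O_m$ be the set of $\psi_0\in H^1$ for which there exist $\delta,\delta'\in(0,1/m)$ such that
\begin{gather}
\sup_{0\leq t\leq m}\capa(\{r(t)<\delta\}\cap B_m)<\frac1m,\label{eq:O1}\\
\frac1{\delta'}\int_0^m\!\!\int_{\{r\leq\delta'\}\cap B_m}|\nabla\psi|^2\,dx\,dt<\frac1m .\label{eq:O2}
\end{gather}
If $\psi_0\in\mathcal G:=\bigcap_m\mathcal O_m$, then the Madelung transform of $\psi$ is a global admissible solution, and it is the only one by Theorem \ref{thm:main}. By Baire's theorem, it suffices to show that each $\mathcal O_m$ is open and dense.

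The flow is continuous with values in $C([0,m];H^1)$. By \eqref{eq:cap}, condition \eqref{eq:O1} persists for nearby data, with $\delta/2$ in place of $\delta$. The integral in \eqref{eq:O2} is upper semicontinuous. Hence $\mathcal O_m$ is open.

To prove density, let $\psi_0^\circ\in H^2$. We apply Lemma \ref{lem:prob} with $T=m$, $R=m+3$ and a small $s$ to be chosen below. We show that \eqref{eq:O1} and \eqref{eq:O2} hold with probability tending to one as $\delta=\delta'\to0$.

The gradient $\nabla\psi(t)$ is bounded in $L^6$. By H\"older's inequality and \eqref{eq:p1}, the expectation of the left-hand side of \eqref{eq:O2} is $\lesssim\delta^{-1}(\delta^2)^{2/3}=\delta^{1/3}$. This settles \eqref{eq:O2}.

For \eqref{eq:O1}, cover $B_{m+1}$ by closed cubes $Q$ from a grid of side $s$. Call $Q$ \emph{bad at time $t$} if $|\{r(t)<3\delta\}\cap Q|>\delta^{3/2}$. For nine pairwise disjoint cubes, \eqref{eq:p9} gives
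\[
\mathbb E\prod_{i=1}^9|\{r(t)<3\delta\}\cap Q_i|\lesssim\delta^{18}.
\]
So they are all bad at time $t$ with probability $\lesssim\delta^{18-27/2}=\delta^{9/2}$.

By interpolation, $\|\psi(t)-\psi(t')\|_{L^\infty}\lesssim|t-t'|^{1/4}$. Hence there are $O(\delta^{-4})$ times $t_j$ such that each $t\in[0,m]$ satisfies $\{r(t)<2\delta\}\subset\{r(t_j)<3\delta\}$ for some $j$. Outside an event of probability $O(\delta^{1/2})$, at none of these times are there nine pairwise disjoint bad cubes. In that case, the cubes which are bad at time $t_j$ are contained in eight cubes of side $3s$.

Let $\vartheta_1$ be a cutoff equal to $1$ on these eight cubes, with $\|\vartheta_1\|_{W^{1,1}}\leq C_0s^2$ and $C_0$ absolute. Let $\vartheta_2$ be a cutoff equal to $1$ on $B_m$ and supported in $B_{m+1}$. Let $g$ be a Lipschitz function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
\[
\varphi=\vartheta_1+(1-\vartheta_1)\,\vartheta_2\,g(r(t)/\delta)
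\]
equals $1$ on $\{r(t)<\delta\}\cap B_m$. Its second term vanishes outside a set of measure $O(\delta^{3/2})$, so it has $W^{1,1}$ norm
\[
\lesssim\delta^{3/2}+\delta^{-1}\|\nabla r(t)\|_{L^6}(\delta^{3/2})^{5/6}\lesssim\delta^{1/4}.
\]
Choosing first $s$ with $C_0s^2<1/(2m)$, and then $\delta$ small, we obtain \eqref{eq:O1}. The ball in Lemma \ref{lem:prob} is arbitrarily small and $H^2$ is dense in $H^1$, so $\mathcal O_m$ is dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closure}]
If $(\rho,J)$ is generated by a solution to \eqref{eq:NLS}, we approximate its datum in $H^1$ by elements of $\mathcal G$ and use the continuity of the flow.

Conversely, by Theorem \ref{thm:main}, admissible solutions with bounded mass and energy come from solutions to \eqref{eq:NLS} which are bounded in $L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;H^{-1})$. A subsequence converges in $C([0,T];L^2_{loc})$, and weakly in $H^1$ at each time. This is enough to pass to the limit in \eqref{eq:NLS}, in $|\psi|^2$ and in $\im(\bar\psi\nabla\psi)$.
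\end{proof}

\end{document}
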